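\documentclass{amsart}

\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Alcove walks and quotients in the affine braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of G\"ortz's theorem that the element of the affine
Hecke algebra attached to a non-folded alcove walk depends only on the end
point of the walk. The proof evaluates this element as a quotient of two
standard generators of the braid group, without the word property or any
computation in rank two. It covers all of G\"ortz's orientations, non-reduced
expressions and unequal parameters.
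\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In \cite{G}, G\"ortz derived the Bernstein presentation of the affine Hecke
algebra $\mathcal H$ from the Iwahori--Matsumoto presentation, by means of the
alcove walks of Ram \cite{R}. His derivation rests on an independence theorem,
whose statement he attributes to Ram.

The purpose of this note is to prove that theorem by computing the product
which occurs in it. Here is the basic case. We write $W_a$ for an affine Weyl
group, $s_0,\dots,s_r$ for its simple reflections, and $\mathbf a$ for the
base alcove.

\begin{theorem}\label{intro}
Let $u,w\in W_a$ and $\mathbf b=u\mathbf a$. Take any expression
$w=s_{i_1}\cdots s_{i_n}$, reduced or not. Put $\varepsilon_\nu=1$ if the step
from $s_{i_1}\cdots s_{i_{\nu-1}}\mathbf a$ to
$s_{i_1}\cdots s_{i_\nu}\mathbf a$ starts on the same side as $\mathbf b$ of
the hyperplane it crosses, and $\varepsilon_\nu=-1$ otherwise. Then
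\[
T_{s_{i_1}}^{\varepsilon_1}\cdots T_{s_{i_n}}^{\varepsilon_n}
= T_{u^{-1}}^{-1}\,T_{u^{-1}w}.
\]
In particular the product does not depend on the expression. It is the same
for all $\mathbf b$ sufficiently deep in the anti-dominant chamber, where the
required depth depends only on $w$.
\end{theorem}

This contains \cite[Theorem 1.1.1]{G}. The general version
\cite[Theorem 3.1.1]{G}, for the extended affine Weyl group and an arbitrary
root hyperplane orientation, is Theorem \ref{indep} below. The idea is to
multiply on the left by $T_{u^{-1}}$. The signs are such that each successive
factor is then absorbed by one defining relation of the braid group.

The proof is complete in section \ref{proofsec}. For the convenience of the
reader we afterwards deduce the two applications made in \cite{G}, the
Bernstein presentation and the existence of minimal expressions.

\subsection{Earlier work}
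G\"ortz's proof has three stages. Tits' word property reduces the theorem to a
single braid move. The orientation is then replaced, on the hyperplanes
involved in that move, by one which comes from an alcove. Finally a walk around
a coset of a dihedral subgroup is analyzed, using the shortest and the longest
element of the coset. We keep the choice of an alcove, but make it for two whole
walks at once, and the first and third stages disappear. The
generalizations by Schmidt \cite{S} and Vign\'eras \cite{V} also rest on braid
relations in rank two. So does Dyer's independence result for the lifts of
reduced expressions attached to a biclosed set of roots
(\cite[9.1]{D}; see \cite[\S 3.2]{Gob}).

The closest earlier work concerns the quotients $T_x^{-1}T_y$ and
$T_xT_y^{-1}$. It is known that these can be written as signed products along a
reduced expression: see Macdonald \cite[\S 3.1]{M}, Dyer \cite[9.4]{D}, Gobet
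\cite[\S 3.2]{Gob}, and, for finite Coxeter groups, Digne and Gobet
\cite[Lemma 4.4]{DG}. The one-step recursion (\ref{step}) below is the one
behind these formulas, and I claim no novelty for it. They are stated for
reduced expressions and for signs coming from one group element, and in
\cite{Gob} independence is a separate assertion, quoted from \cite{D}. What is
added here is the observation that the recursion needs neither reducedness nor
prior knowledge of independence, and that it yields G\"ortz's theorem for all
his orientations. I have not found the theorem proved in this way in the
literature. The proof below uses none of the results just cited.

\section{Alcove walks}

\subsection{Notation}
Our conventions are those of \cite{G}; for the basic facts on alcoves see
\cite[Chapter 4]{Hu}. Fix a reduced irreducible based root datum
$(X^*,X_*,R,R^\vee,\Delta)$ with Weyl group $W$. The group
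$\widetilde W=X_*\rtimes W$ acts on $X_{*,\mathbb R}$, and $\epsilon^\lambda$
is the translation by $\lambda\in X_*$. By a \emph{hyperplane} we mean one of
the sets
\[ H_{\alpha,j}=\{x;\ \langle\alpha,x\rangle=j\},\qquad \alpha\in R,\ j\in\mathbb Z. \]
The base alcove $\mathbf a$ is given by $0<\langle\alpha,x\rangle<1$ for all
$\alpha>0$. The reflections $s_0,\dots,s_r$ in its walls generate $W_a$, which
acts transitively on the alcoves. If $\Omega$ is the stabilizer of $\mathbf a$,
then $\widetilde W=W_a\rtimes\Omega$.

The length $\ell(w)$ of $w\in\widetilde W$ is the number of hyperplanes
separating $\mathbf a$ from $w\mathbf a$. (This is the function used in
\cite{G}. For $y\in W$ and $\alpha>0$, the number of $H_{\alpha,j}$ between
$y^{-1}\mathbf a$ and $\epsilon^\lambda\mathbf a$ is
$|\langle\alpha,\lambda\rangle|$ if $y\alpha>0$ and
$|\langle\alpha,\lambda\rangle+1|$ if $y\alpha<0$. Summing over $\alpha$ gives
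the formula for $\ell(y\epsilon^\lambda)$ found there.) Thus $\ell(s_i)=1$,
$\ell(\tau)=0$ for $\tau\in\Omega$, and, as $\widetilde W$ permutes the
hyperplanes,
\begin{equation}\label{dist}
\ell(x^{-1}y)=\ell(y^{-1}x)
=\#\{\text{hyperplanes separating $x\mathbf a$ from $y\mathbf a$}\}.
\end{equation}

As in \cite{G}, the braid group $B$ is defined by generators $T_w$,
$w\in\widetilde W$, and relations
\begin{equation}\label{rel}
T_xT_y=T_{xy}\qquad\text{if }\ell(xy)=\ell(x)+\ell(y).
\end{equation}
We write $T_i$ for $T_{s_i}$. The affine Hecke algebra $\mathcal H$ over a
commutative ring $k$ is the quotient of $k[B]$ by the relations
$(T_i+1)(T_i-v^2)=0$, with $v\in k^\times$; unequal parameters are introduced
in section \ref{unequal}. Every identity in $B$ therefore holds in
$\mathcal H$.

\subsection{Orientation}

\begin{defn}[{\cite[\S 2.3]{G}}]\label{orient}
An \emph{orientation} labels the two sides of each hyperplane as positive and
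negative, in such a way that one of the following holds.
\begin{enumerate}
\item Any finitely many hyperplanes have an alcove on their negative sides.
\item Any finitely many hyperplanes have an alcove on their positive sides.
\end{enumerate}
\end{defn}

\begin{example}\label{examples}
An alcove $\mathbf b$ defines an orientation, in which the negative sides are
those containing $\mathbf b$. In the \emph{standard orientation}, the negative
side of $H_{\alpha,j}$, $\alpha>0$, is $\{x;\ \langle\alpha,x\rangle<j\}$.
It satisfies (1), since every alcove deep enough in the anti-dominant chamber
lies on the negative side of finitely many given hyperplanes.
\end{example}

Fix an orientation, and consider an expression
\[ w=s_{i_1}\cdots s_{i_n}\tau,\qquad \tau\in\Omega, \]
which need not be reduced. Put $x_\nu=s_{i_1}\cdots s_{i_\nu}$ and $x_0=1$.
Exactly one hyperplane $H_\nu$ separates $x_{\nu-1}\mathbf a$ from
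$x_\nu\mathbf a$. Let $\varepsilon_\nu=1$ if $x_{\nu-1}\mathbf a$ is on its
negative side, and $\varepsilon_\nu=-1$ otherwise. The gallery
$x_0\mathbf a,\dots,x_n\mathbf a$, together with these signs and $\tau$, is the
\emph{non-folded alcove walk} of the expression. Its \emph{product} is
\[ \Psi=T_{i_1}^{\varepsilon_1}\cdots T_{i_n}^{\varepsilon_n}T_\tau\in B. \]

\section{The independence result}

\subsection{}\label{proofsec}
We prove the theorem in the braid group.

\begin{theorem}\label{indep}
For any orientation and any $w\in\widetilde W$, all expressions of $w$ have the
same product $\Psi$. More precisely, let $u\in\widetilde W$. Then
\begin{align}
\Psi&=T_{u^{-1}}^{-1}\,T_{u^{-1}w}
&&\text{if $u\mathbf a$ is on the negative side of $H_1,\dots,H_n$,}\label{neg}\\
\Psi&=T_u\,T_{w^{-1}u}^{-1}
&&\text{if $u\mathbf a$ is on the positive side of $H_1,\dots,H_n$.}\label{pos}
\end{align}
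\end{theorem}

\begin{proof}
Let $u\mathbf a$ be on the negative side of $H_1,\dots,H_n$. The $\nu$-th step
crosses only $H_\nu$, away from $u\mathbf a$ if $\varepsilon_\nu=1$ and towards
it if $\varepsilon_\nu=-1$. So (\ref{dist}) gives
$\ell(u^{-1}x_\nu)=\ell(u^{-1}x_{\nu-1})+\varepsilon_\nu$, and hence
\begin{equation}\label{step}
T_{u^{-1}x_{\nu-1}}\,T_{i_\nu}^{\varepsilon_\nu}=T_{u^{-1}x_\nu}.
\end{equation}
Indeed, this is (\ref{rel}) for the pair $(u^{-1}x_{\nu-1},s_{i_\nu})$ if
$\varepsilon_\nu=1$, and for the pair $(u^{-1}x_\nu,s_{i_\nu})$ if
$\varepsilon_\nu=-1$. Applying it for $\nu=1,\dots,n$ gives
$T_{u^{-1}}\Psi=T_{u^{-1}x_n}T_\tau=T_{u^{-1}w}$, which is (\ref{neg}).

If $u\mathbf a$ is on the positive sides, then
$\ell(x_{\nu-1}^{-1}u)=\ell(x_\nu^{-1}u)+\varepsilon_\nu$, so in the same way
$T_{i_\nu}^{\varepsilon_\nu}T_{x_\nu^{-1}u}=T_{x_{\nu-1}^{-1}u}$. Since
$T_\tau T_{w^{-1}u}=T_{x_n^{-1}u}$, we get $\Psi\,T_{w^{-1}u}=T_u$, which is
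(\ref{pos}).

Two expressions of $w$ together cross finitely many hyperplanes. By Definition
\ref{orient}, one alcove $u\mathbf a$ is on the negative side of all of them or
on the positive side of all of them. Then (\ref{neg}) or (\ref{pos}) gives the
same value for both products.
\end{proof}

From now on we write $\Psi(w)$ for the common value. The formula in Theorem
\ref{intro} is (\ref{neg}) for the orientation defined by $\mathbf b$. For the
last assertion of that theorem, fix one expression of $w$. By Example
\ref{examples}, all sufficiently deep $\mathbf b$ assign to it the signs of the
standard orientation.

\begin{remark}
The proof applies to any Coxeter group, with orientations as in Definition
\ref{orient}. It does not reach the wider classes of orientations in \cite{D}
and \cite{S}. An example of Dyer, recorded in \cite[\S 3.2]{Gob}, shows that the
product need not be a quotient of either kind there.
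\end{remark}

\subsection{The case of unequal parameters}\label{unequal}
Choose units $v_H\in k^\times$, one for each hyperplane $H$, constant on
$\widetilde W$-orbits. Let $v_w$ be the product of the $v_H$ over all $H$
separating $\mathbf a$ from $w\mathbf a$. Define $\mathcal H$ as the quotient
of $k[B]$ by the relations $(T_i+1)(T_i-v_{s_i}^2)=0$, and put
$\tilde T_w=v_w^{-1}T_w\in\mathcal H$. This includes the parameter systems of
\cite{L}, and equal parameters are the case $v_H=v$.

If $\ell(xy)=\ell(x)+\ell(y)$, no hyperplane separates $x\mathbf a$ from both
$\mathbf a$ and $xy\mathbf a$, so $v_{xy}=v_xv_y$. Thus $T_w\mapsto T_w$ and
$T_w\mapsto\tilde T_w$ are both homomorphisms $B\to\mathcal H^\times$, and we
obtain the remaining variants stated in \cite{G}.

\begin{corollary}
Theorem \ref{indep} holds in $\mathcal H$ for arbitrary parameters, both for
the $T_w$ and for the $\tilde T_w$.\qed
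\end{corollary}

\subsection{The Bernstein relations}
We now use the standard orientation, and let $\psi(w)$ be the image of
$\Psi(w)$ under $T_x\mapsto\tilde T_x$. Taking $u=\epsilon^{-\mu}$ in
(\ref{neg}), we find
\begin{equation}\label{closed}
\psi(w)=\tilde T_{\epsilon^\mu}^{-1}\,\tilde T_{\epsilon^\mu w}
\qquad\text{for all $\mu\in X_*$ deep enough in the dominant chamber.}
\end{equation}
Recall that
$\Theta_\lambda=\tilde T_{\epsilon^{\lambda_1}}\tilde T_{\epsilon^{\lambda_2}}^{-1}$
for $\lambda=\lambda_1-\lambda_2$ with $\lambda_1,\lambda_2$ dominant. We use
the standard fact that the $T_w$ form a $k$-basis of $\mathcal H$. The proof of
part (2) below is the argument of Ram and G\"ortz, in the arrangement given in
the introduction of \cite{S}.

\begin{proposition}\label{bernstein}
Let $\lambda\in X_*$.
\begin{enumerate}
\item We have $\psi(\epsilon^\lambda w)=\Theta_\lambda\psi(w)$ for all
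$w\in\widetilde W$, and $\lambda\mapsto\Theta_\lambda$ is a homomorphism.
\item Let $\alpha\in\Delta$, $s=s_\alpha$, $m=\langle\alpha,\lambda\rangle$ and
$\xi_j=v_{H_{\alpha,j}}-v_{H_{\alpha,j}}^{-1}$. Then
\[
\Theta_\lambda\tilde T_s-\tilde T_s\Theta_{s\lambda}
=\sum_{j=0}^{m-1}\xi_j\,\Theta_{\lambda-j\alpha^\vee},
\]
where for $m<0$ the sum means $-\sum_{j=m}^{-1}$.
\item The elements $\Theta_\lambda\tilde T_y$, $\lambda\in X_*$, $y\in W$, form
a $k$-basis of $\mathcal H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Using (\ref{closed}) for $\mu$ and for $\mu+\lambda$ gives
$\psi(\epsilon^\lambda w)=\psi(\epsilon^\lambda)\psi(w)$. Length is additive
on dominant translations, so (\ref{closed}) also gives
$\psi(\epsilon^\lambda)=\tilde T_{\epsilon^\lambda}$ for dominant $\lambda$.
Hence $\psi(\epsilon^\lambda)=\Theta_\lambda$ for all $\lambda$.

(2) Take a reduced expression $\epsilon^\lambda=s_{i_1}\cdots s_{i_n}\tau$ with
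signs $\varepsilon_\nu$. Let $\varepsilon'_\nu$ be the signs of the reflected
gallery $(sx_\nu\mathbf a)_\nu$, and
$P=\tilde T_{i_1}^{\varepsilon'_1}\cdots\tilde T_{i_n}^{\varepsilon'_n}\tilde T_\tau$.
We have $\psi(s)=\tilde T_s^{-1}$. Putting $s$ in front of the expression, we
get
$\tilde T_s^{-1}P=\psi(\epsilon^{s\lambda}s)=\Theta_{s\lambda}\tilde T_s^{-1}$.
Now expand
\[
\Theta_\lambda-P=\sum_{\nu=1}^n
\tilde T_{i_1}^{\varepsilon_1}\cdots\tilde T_{i_{\nu-1}}^{\varepsilon_{\nu-1}}
\bigl(\tilde T_{i_\nu}^{\varepsilon_\nu}-\tilde T_{i_\nu}^{\varepsilon'_\nu}\bigr)
\tilde T_{i_{\nu+1}}^{\varepsilon'_{\nu+1}}\cdots
\tilde T_{i_n}^{\varepsilon'_n}\tilde T_\tau .
\]
As $s$ permutes the positive roots other than $\alpha$, the $\nu$-th term
vanishes unless $H_\nu$ is some $H_{\alpha,j}$. In that case
$\varepsilon'_\nu=-\varepsilon_\nu$, and the bracket is $\varepsilon_\nu\xi_j$
by the quadratic relation. Deleting the $\nu$-th letter of the expression
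reflects the later part of the gallery by $\epsilon^{j\alpha^\vee}s$.
Translations preserve signs, so the other factors form the product of this
shorter expression, which is
\[
\psi(\epsilon^{j\alpha^\vee}s\,\epsilon^\lambda)
=\Theta_{\lambda-(m-j)\alpha^\vee}\tilde T_s^{-1}.
\]
For $m\ge0$ the values $j=1,\dots,m$ occur, each once and with
$\varepsilon_\nu=1$. For $m<0$ the values $j=m+1,\dots,0$ occur, each once and
with $\varepsilon_\nu=-1$. Finally $\xi_j=\xi_{m-j}$, because
$\epsilon^\lambda s$ maps $H_{\alpha,j}$ to $H_{\alpha,m-j}$. Replace $j$ by
$m-j$ and multiply on the right by $\tilde T_s$.

(3) Since $\tilde T_i^{-1}-\tilde T_i\in k$, a reduced expression shows that
$\psi(w)-\tilde T_w$ is a linear combination of the $\tilde T_x$ with
$\ell(x)<\ell(w)$, and only $x\in W$ occur if $w\in W$. So the $\psi(w)$ form a
basis of $\mathcal H$, and those with $w\in W$ form a basis of the span of the
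$\tilde T_y$, $y\in W$. Now use (1).
\end{proof}

Translation by $\alpha^\vee$ shows that $\xi_j$ depends only on the parity of
$j$. If $\alpha\notin 2X^*$, some translation moves $H_{\alpha,0}$ by an odd
amount, so $\xi_0=\xi_1$. The sum in (2) is therefore
\[
\xi_0\,\frac{\Theta_\lambda-\Theta_{s\lambda}}{1-\Theta_{-\alpha^\vee}}
\quad\text{if }\alpha\notin2X^*,\qquad
(\xi_0+\xi_1\Theta_{-\alpha^\vee})\,
\frac{\Theta_\lambda-\Theta_{s\lambda}}{1-\Theta_{-2\alpha^\vee}}
\quad\text{if }\alpha\in2X^*,
\]
and the proposition is the Bernstein presentation of \cite{L}.

\section{Minimal expressions}

\subsection{Existence of minimal expressions}
A \emph{minimal expression} for $\Theta_\lambda$ is a way of writing it as a
signed product along a reduced expression; see Haines and Pettet \cite{HP}. We
recover the existence statement of \cite[\S 4.1]{G} (compare also
\cite[\S 3.2]{M}).

\begin{corollary}
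Every reduced expression $\epsilon^\lambda=s_{i_1}\cdots s_{i_n}\tau$ gives a
minimal expression
\[
\Theta_\lambda=\tilde T_{i_1}^{\varepsilon_1}\cdots
\tilde T_{i_n}^{\varepsilon_n}\tilde T_\tau,
\]
with the signs of the standard orientation.
\end{corollary}

\begin{proof}
Both sides equal $\psi(\epsilon^\lambda)$, by Proposition \ref{bernstein}\,(1)
and Theorem \ref{indep}.
\end{proof}

\begin{thebibliography}{Gob}

\bibitem[DG]{DG} F. Digne, T. Gobet, \emph{Dual braid monoids, Mikado braids
and positivity in Hecke algebras}, Math. Z. \textbf{285} (2017), 215--238;
arXiv:1508.06817.

\bibitem[D]{D} M. Dyer, \emph{Modules for the dual nil Hecke ring}, unpublished
manuscript; cited here after \cite{DG} and \cite{Gob}.

\bibitem[Gob]{Gob} T. Gobet, \emph{Twisted filtrations of Soergel bimodules and
linear Rouquier complexes}, arXiv:1601.00339.

\bibitem[G]{G} U. G\"ortz, \emph{Alcove walks and nearby cycles on affine flag
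manifolds}, J. Algebraic Combin. \textbf{26} (2007), 415--430;
arXiv:math/0610839.

\bibitem[HP]{HP} T. Haines, A. Pettet, \emph{Formulae relating the Bernstein
and Iwahori--Matsumoto presentations of an affine Hecke algebra}, J. Algebra
\textbf{252} (2002), 127--149.

\bibitem[Hu]{Hu} J. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem[L]{L} G. Lusztig, \emph{Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[M]{M} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal
polynomials}, Cambridge Tracts in Mathematics \textbf{157}, Cambridge
University Press, 2003.

\bibitem[R]{R} A. Ram, \emph{Alcove walks, Hecke algebras, spherical functions,
crystals and column strict tableaux}, Pure Appl. Math. Q. \textbf{2} (2006),
963--1013; arXiv:math/0601343.

\bibitem[S]{S} N. A. Schmidt, \emph{Generic pro-$p$ Hecke algebras},
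arXiv:1801.00353.

\bibitem[V]{V} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a
reductive $p$-adic group I}, Compos. Math. \textbf{152} (2016), 693--753.

\end{thebibliography}

\end{document}
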